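# Packing k plane spanning trees with bottleneck ratio 5.04k + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let S be a set of n points in general position in the plane, and let β be the length of the longest edge of its minimum spanning tree. Aichholzer et al. proved that for n ≥ 12k − 3 there are k edge-disjoint plane connected spanning graphs on S with edges of length at most 12√2·kβ ≈ 16.97kβ. We obtain k edge-disjoint plane spanning trees with edges shorter than (5.04k + 2.5)β, for all n ≥ 3k. For large k, connected spanning graphs with edges of length at most 5.04kβ can be computed locally. We also approximate the optimal bottleneck of every instance with n ≥ 3k within a factor of 17, independently of k.

## 1. Introduction

Throughout, S is a set of n points in the plane with no three collinear. Edges are straight segments. We write T for a Euclidean minimum spanning tree of S, and β for the length of its longest edge. The closed disk with centre x and radius r is D(x,r).

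A *k-packing* on a point set A is a family of k pairwise edge-disjoint, connected, plane graphs with vertex set A. Edges of different graphs may cross. The *bottleneck* of a packing is the length of its longest edge. Taking a spanning tree of each graph gives k edge-disjoint plane spanning trees and does not increase the bottleneck.

### Previous results

Biniaz and García [3] proved that a k-packing exists whenever n ≥ 3k, with no control on edge lengths. Aichholzer, Hackl, Korman, Pilz, Rote, van Renssen, Roeloffzen and Vogtenhuber [1] introduced the bottleneck problem and proved the following.

- For k = 2 and n ≥ 4, bottleneck 3β can be achieved.
- For n ≥ 12k − 3, bottleneck 12√2·kβ can be achieved by a local algorithm.
- For k ≥ 2, no bound below (k+1)β holds for all point sets.

To my knowledge, these are still the best known bounds. The authors of [1] asked for a centralized construction of more than two trees, and for shorter edges in the local construction.

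### New results

Put

$$\gamma=1+\tfrac12\sqrt{65}=5.0311\ldots$$

**Theorem 1.** If n ≥ 3k, then S has k edge-disjoint plane spanning trees whose edges have length at most (γk + 5/2)β.

This improves the bound of [1] for every k ≥ 3, asymptotically by a factor greater than 3.37. The range n ≥ 3k is that of the Biniaz–García theorem, which has no length restriction.

The quantity kβ can exceed the optimum of a given instance by a factor of order k. The next result removes that loss. Let λ be the least number such that D(v,λ) contains at least k points of S for every v ∈ S. Let OPT be the least bottleneck of k edge-disjoint spanning trees on S, *with crossings allowed*.

**Theorem 2.** If n ≥ 3k, then S has k edge-disjoint plane spanning trees whose edges have length at most 11λ + 6β ≤ 17·OPT.

Both constructions take polynomial time on a real RAM. Theorem 2 is therefore a 17-approximation algorithm. It also shows that requiring planarity costs at most an absolute constant factor.

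In the local model of [1], each point knows k and β. It computes its incident edges from the coordinates of the points within distance O(kβ). An upper bound on β may be used in place of β throughout.

**Theorem 3.** For every ε > 0 there is a k₀ such that, for k ≥ k₀ and n ≥ 3k, a k-packing with bottleneck at most (γ + ε)kβ can be computed in the local model.

As in [1], the locally computed graphs may contain cycles.

### Method and credit

The building block is the three-star construction of Biniaz and García [3], which we call a *pinwheel*. Applying it inside Voronoi cells is an idea from [1]. We add two main ingredients.

1. We perturb the Voronoi diagram into a power diagram [2] whose cells share points of S. This joins the pinwheels without any connecting edges. Shifting weights until a constraint becomes tight is familiar from the transportation problem. Here we show that the shifts need not accumulate.
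2. Points far from every pinwheel are divided into thin shells, and the i-th shell supplies relay vertices for the i-th graph. The relays use shortest paths under squared edge lengths, whose planarity is familiar from Gabriel graphs.

## 2. Pinwheels

By general position, two crossing edges have four distinct endpoints and meet in a point interior to both.

**Observation 4.** If a non-constant affine function is ≤ 0 at both ends of one edge and ≥ 0 at both ends of another, then the edges do not cross.

Indeed, the function would vanish at the crossing, hence on both edges. The four endpoints would then be collinear.

The following is the construction of [3], with extra leaves as in [1]. We include a proof of the form we need.

**Lemma 5.** Let X ⊆ A ⊆ S with |X| = 3k. There are a partition of X into triples X¹, …, Xᵏ and a k-packing P₁, …, P_k on A such that:

- every edge of P_i has an endpoint in Xⁱ;
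- every point of A∖X has degree one in every P_i.

We call this packing a *pinwheel on (X,A)*.

*Proof.* Any three subsets of X of size 2k+1 have at least three points in common. Hence the interiors of their convex hulls intersect. By Helly's theorem, the interiors of the hulls of all such subsets have a nonempty open intersection. Choose a point c in it that lies on no line through two points of A.

Every open half-plane with c on its boundary contains at least k points of X. Otherwise its complement would contain 2k+1 points of X, and c would not be interior to their hull.

Label X counterclockwise around c as x_j, with indices modulo 3k. Let W_j be the closed wedge with apex c running counterclockwise from x_j to x_{j+k}. By the previous paragraph, its angle is less than π.

Put Xⁱ = {x_i, x_{i+k}, x_{i+2k}}. In P_i, join each x_j ∈ Xⁱ to every other point of A ∩ W_j.

The three wedges used by P_i are convex, have disjoint interiors, and cover the plane. So P_i is plane by Observation 4. It is connected because it contains the triangle on Xⁱ. A point of A∖X lies in exactly one of the three wedges and has degree one.

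Finally, an edge has exactly one endpoint from which the counterclockwise angle around c to the other endpoint is less than π. For an edge of P_i, this endpoint lies in Xⁱ. Hence no edge belongs to two of the graphs. ∎

Suppose we have pinwheels on several pairs (X_o,A_o). Their *union* is the family G₁, …, G_k in which G_i is the union of their i-th graphs.

## 3. Joining pinwheels

Let O be a finite set of points, called *sites*, with weights ω_o ≥ 0. Write

$$d(x)=\min_{o\in O}|x-o|,\qquad f_o(x)=|x-o|^2+\omega_o,\qquad f(x)=\min_{o\in O}f_o(x).$$

For o ≠ o′, the function f_o − f_{o′} is affine and non-constant. The function √f is 1-Lipschitz, since each √f_o is.

**Lemma 6.** Let 0 < r ≤ R, and let C ⊆ S induce a connected subtree of T. Suppose that:

- the sites have pairwise distances greater than 2r;
- each site o has a set X_o ⊆ S ∩ D(o,r) of 3k points that meets C;
- d(u) ≤ R for every u ∈ C.

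Put δ = 2β(2R+β). Then there are weights ω_o ∈ [0,δ] and sets A_o with X_o ⊆ A_o ⊆ S such that:

1. f_o = f on A_o;
2. every v ∈ S with d(v) > R lies in exactly one A_o;
3. for any choice of pinwheels on the pairs (X_o,A_o), their union is a k-packing on S.

Moreover, d(x) ≤ R implies f(x) ≤ R² + δ ≤ (R+2β)².

*Proof.* Let U = {u ∈ S : d(u) ≤ R}. Partition U into sets U_o by assigning each point to one nearest site, its *owner*. Then X_o ⊆ U_o. For distinct sites define

$$g(o,o')=\min_{u\in U_o}\bigl(|u-o'|^2-|u-o|^2\bigr)\ge 0.$$

We have f_o = f on U_o for every o exactly when

$$\omega_o-\omega_{o'}\le g(o,o')\qquad\text{for all }o\ne o'.\tag{1}$$

Consider any partition of O into two nonempty parts. The set C is connected, lies in U, and meets every U_o. So T has an edge uv with u ∈ U_o and v ∈ U_{o′}, where o and o′ are in different parts. Since |o − o′| ≤ 2R + β,

$$\begin{aligned}g(o,o')+g(o',o)&\le |u-o'|^2-|u-o|^2+|v-o|^2-|v-o'|^2\\&=2\langle u-v,\,o-o'\rangle\le\delta.\end{aligned}\tag{2}$$

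*Choosing the weights.* We fix the weights one at a time, maintaining (1). All unfixed sites have a common weight t ∈ [0,δ]. Initially all weights are zero and one site is fixed.

At any stage, the values of t that satisfy (1) are those with

$$\omega_o-g(o,o')\le t\le\omega_o+g(o',o)\qquad(o\text{ fixed},\ o'\text{ unfixed}).$$

They form a closed interval that contains the current t. By (2), its length is at most δ. An interval of length at most δ that meets [0,δ] has an endpoint in [0,δ]. Move t to such an endpoint.

Now a constraint between a fixed site o and an unfixed site o′ is tight. Thus some y ∈ U_o ∪ U_{o′} satisfies f_o(y) = f_{o′}(y). Fix the weight of o′, and record a *link* oo′ with label y. This equality persists, because fixed weights never change.

At the end, all weights lie in [0,δ], condition (1) holds, and the links form a spanning tree on O.

*Choosing the sets.* Let A_o consist of U_o and the labels of all links at o. Also put each v ∈ S∖U into one A_o with f_o(v) = f(v). Properties 1 and 2 hold, and the sets A_o cover S.

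Two different sets A_o and A_{o′} share at most one point. To see this, note that the sites whose sets contain a point y ∈ U are its owner and the sites joined to the owner by links labelled y. So if y ∈ A_o ∩ A_{o′}, then every link on the tree path from o to o′ has label y. This determines y.

It follows that different pinwheels share no edge. Their edges do not cross, by property 1 and Observation 4. Each graph of the union is connected, because linked sites have intersecting sets. This proves property 3. The last assertion follows from f ≤ d² + δ. ∎

### Proof of Theorem 2

In a union of k edge-disjoint spanning trees, every vertex has at least k neighbours. Hence λ ≤ OPT. Also β ≤ OPT, since T minimizes the bottleneck among spanning trees.

Put r = 3λ + β. We claim that every v ∈ S is within 2λ + β of a point c_v such that D(c_v,r) contains at least 3k points of S.

If S ⊆ D(v,2λ), take c_v = v. Otherwise an edge of T leaves this disk, which gives u ∈ S with 2λ < |u − v| ≤ 2λ + β.

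If S ⊆ D(v,2λ) ∪ D(u,2λ), take c_v to be the midpoint of uv. Then S ⊆ D(c_v,r).

Otherwise an edge of T leaves this union. Its outer endpoint w is farther than 2λ from both u and v, and is within 2λ + β of one of them. Let c_v be that one. The disks of radius λ around u, v and w are disjoint and lie in D(c_v,r). Each contains at least k points of S. This proves the claim.

Let O be a maximal subset of {c_v : v ∈ S} with pairwise distances greater than 2r. Every point of S is within R = 2r + 2λ + β of a site. Choose any 3k points X_o ⊆ S ∩ D(o,r), and apply Lemma 6 with C = S.

Every edge of the resulting packing joins a point within r of some site to a point within R + 2β of the same site. Its length is at most r + R + 2β = 11λ + 6β. ∎

## 4. Central points

From now on, scale so that β = 1. We use only that the edges of T have length at most 1. Assume n ≥ 3k.

Call u ∈ S *central* if D(u,m/2) contains at least m points of S for every m = 1, …, 3k.

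**Lemma 7.** There is a set C of central points that induces a connected subtree of T, such that every point of S is joined to C by a path in T with at most 3k/2 edges.

*Proof.* Root T at a centroid, that is, a vertex whose removal leaves components of size at most n/2. Let C consist of the vertices whose rooted subtree has at least 3k/2 vertices.

This set contains the root and is closed under taking parents, so it is connected. Subtree sizes strictly increase towards the root, which gives the bound on path lengths.

Let u ∈ C. For every component B of T − u, the tree T − B has at least 3k/2 vertices. If B contains the parent of u, this is the definition of C. Otherwise |B| ≤ n/2, and n/2 ≥ 3k/2.

Now let m ≤ 3k. If all vertices are within ⌊m/2⌋ edges of u, then D(u,m/2) contains all n ≥ m points. Otherwise, some component B of T − u contains at least ⌊m/2⌋ vertices within ⌊m/2⌋ edges of u. The tree T − B contains u and has at least ⌈m/2⌉ vertices. So at least ⌈m/2⌉ of its vertices are within ⌈m/2⌉ − 1 edges of u. Together these give m points in D(u,m/2). ∎

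For a central point o, let X_o consist of the 3k points of S nearest to o, including o itself. Break ties lexicographically. In any pinwheel on (X_o,A_o), number the triples and their graphs by decreasing distance from o to the farthest point of the triple. Then

$$X_o^i\subseteq D\!\left(o,\frac{3k+1-i}{2}\right)\qquad(i=1,\dots,k).\tag{3}$$

Indeed, by centrality at most i − 1 points of X_o lie outside this disk. If the i-th triple had a point outside it, then so would each of the first i triples.

## 5. Relays

By (3), graphs with small index may have pinwheel vertices far from the site. We compensate by giving those graphs the relays closest to the sites.

Let h ≥ 3k, and let O be a set of sites with weights in [0,h²]. Call v ∈ S *low* if f(v) ≤ h², and *high* otherwise. For i ≥ 1, *shell i* consists of the points v ∈ S with

$$h+i-1<\sqrt{f(v)}\le h+i.$$

**Lemma 8.** Suppose G₁, …, G_k is a k-packing on S with the following properties.

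- **(a)** Every edge of G_i can be written as xu so that, for some site o,
$$|x-o|\le\frac{3k+1-i}{2},\qquad f_o(x)\le h^2,\qquad f_o(u)\le\max\{h^2,f(u)\}.$$
- **(b)** Every high point has degree one in every G_i.
- **(c)** Every point of S is joined to a low point by a path in T with at most 3k/2 edges.

Let s ≥ 0. For i = 1, …, k, let Q_i be a subset of shell i such that every point of that shell is within s of a point of Q_i. Then the construction below gives a k-packing on S with bottleneck at most

$$\gamma k+(h-3k)+s+\tfrac12 .$$

*Proof.* Fix i. For a ∈ Q_i define

$$w(a)=\min\Bigl\{f(a_0)+\sum_{t=1}^{m}|a_t-a_{t-1}|^2\Bigr\},$$

where the minimum is over all sequences a₀, …, a_m = a of distinct points of Q_i, with m ≥ 0. For a, b ∈ Q_i we have

$$(h+i-1)^2<w(a)\le f(a),\qquad w(a)\le w(b)+|a-b|^2.\tag{4}$$

Put

$$q_a(x)=w(a)+|x-a|^2,\qquad \varphi_i(x)=\min\Bigl\{f(x),\ \min_{a\in Q_i}q_a(x)\Bigr\}.$$

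By (4), φ_i(a) = q_a(a) = w(a) for every a ∈ Q_i.

*Construction.* Consider any v ∈ S with φ_i(v) < f(v). By (4), v is high and lies in a shell of index at least i.

There is an a ∈ Q_i∖{v} with q_a(v) = φ_i(v). This is immediate if v ∉ Q_i. If v ∈ Q_i, then w(v) < f(v), and we take the predecessor of v in a minimizing sequence.

Replace the unique edge of G_i at v by va. Do this for all such v and all i. We call the added edges *new* and the remaining ones *old*.

*Connectivity.* By (a) and (b), the high points were leaves with low neighbours. So the low points remain connected by old edges.

Every high point either keeps its old edge or is joined to a point of Q_i. If a ∈ Q_i has its edge replaced by ab, then w(b) < w(a). Following replacement edges therefore leads to a point that keeps its old edge.

*Edge-disjointness.* A new edge has two high endpoints, whereas an old edge has a low endpoint. For a new edge of the i-th graph, the smaller of the shell indices of its endpoints is i. Hence no edge is used in two graphs.

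*Planarity.* At both ends of a new edge va we have q_a = φ_i. New edges with the same relay a share an endpoint and do not cross. New edges with different relays a and b do not cross, by Observation 4 applied to q_a − q_b.

Now let xu be an old edge of the same graph, with site o as in (a). If u is high, then φ_i(u) = f(u), since its edge was kept. Thus in all cases

$$f_o(x)\le h^2,\qquad f_o(u)\le\max\{h^2,\varphi_i(u)\}.\tag{5}$$

Everywhere we have q_a > h² and q_a ≥ φ_i. So f_o − q_a ≤ 0 at x and u. At v and a we have q_a = φ_i ≤ f_o. Also a ≠ o, since f(o) ≤ ω_o ≤ h² and a is high. Hence f_o − q_a is non-constant, and Observation 4 shows that xu and va do not cross.

*Lengths.* Put

$$H_i=\sqrt{(h+i)^2+(3k/2-i+s)^2}.$$

We claim that φ_i(v) ≤ H_i² for all v ∈ S. This is clear if √f(v) ≤ h + i.

Otherwise take a path u₀, …, u_ℓ = v as in (c), with u₀ low. Let u_t be its first vertex with √f(u_t) > h + i − 1. Since √f is 1-Lipschitz, u_t lies in shell i and t ≥ i. So some a ∈ Q_i satisfies

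$$|v-a|\le \ell-t+s\le 3k/2-i+s.$$

As w(a) ≤ f(a) ≤ (h+i)², we get q_a(v) ≤ H_i². This proves the claim.

A new edge of the i-th graph therefore has length at most H_i. By (a) and (5), an old edge has length at most H_i + (3k+1−i)/2. By the triangle inequality, both bounds are at most

$$\psi(i)+(h-3k)+s+\tfrac12,\qquad\text{where}\quad \psi(t)=\sqrt{(3k+t)^2+(3k/2-t)^2}+\frac{3k-t}{2}.$$

The function ψ is convex, and

$$\psi(0)=\tfrac12(3+\sqrt{45})\,k<4.86k,\qquad \psi(k)=\gamma k.$$

So ψ(i) ≤ γk for 1 ≤ i ≤ k. ∎

### Proof of Theorem 1

Take C from Lemma 7. Let O be a maximal subset of C with pairwise distances greater than 3k. For o ∈ O, take X_o as in Section 4. Note that o ∈ X_o ∩ C.

Apply Lemma 6 with r = 3k/2 and R = 3k, numbering each pinwheel as in (3). This gives a k-packing on S. Put h = 3k + 2. All weights are at most h², and every point v with d(v) ≤ 3k is low. In particular, the points of C and of the sets X_o are low.

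We check the hypotheses of Lemma 8.

- Property (a) follows from (3), Lemma 5, and the equality f_o = f on A_o.
- A high point lies in exactly one A_o and in no X_o, which gives (b).
- Lemma 7 gives (c).

Apply Lemma 8 with s = 0 and with Q_i equal to the whole of shell i. The resulting packing has bottleneck at most γk + 5/2. Take a spanning tree of each graph. ∎

## 6. The local construction

The choice of weights in Lemma 6 is global. To prove Theorem 3, we separate the sites slightly more and bend the cell boundaries locally instead.

Fix 0 < ε ≤ 1 and put

$$K=300/\varepsilon,\qquad R=(3+\varepsilon)k,\qquad h=(3+2\varepsilon)k.$$

Assume k is so large that K¹⁷ ≤ εk/2. We will obtain bottleneck at most (γ + 4ε)k. Rescaling ε then proves the theorem.

### Local nets

An *s-net* of a finite set Y is a maximal subset with pairwise distances greater than s. We use the following standard local procedure.

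Tile the plane with half-open squares of side s/2. Divide the squares into 16 classes by their two indices modulo 4, and process the classes in order. In each square, select the lexicographically first point of Y that is farther than s from all previously selected points, if there is one.

Each square has diameter less than s, and distinct squares of the same class are more than s apart. So the result is an s-net. As there are only 16 phases, the decision at a point depends only on the part of Y within distance O(s).

### Sites and portals

Let O be an R-net of the set of all central points, with all weights zero. Take X_o as in Section 4, and let U = {u ∈ S : d(u) ≤ R}.

The set C of Lemma 7 lies in U. Hence d ≤ R + 3k/2 ≤ 5.5k on S. The path of at most 3k/2 edges from any site to C also lies in U. Therefore all sites lie in one component of the forest T[U].

For u ∈ U and 1 ≤ j ≤ 17, put

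$$N_j(u)=\{o\in O:|u-o|\le d(u)+K^j\}.$$

These sites are within 4.5k of u. The disks of radius 1.5k around them are disjoint and lie in D(u,6k). Thus 1 ≤ |N_j(u)| ≤ 16.

The sets N_j(u) are nested, so there is a least j ≤ 16 with N_j(u) = N_{j+1}(u). Call it the *rank* of u. For this j put

$$N(u)=N_j(u),\qquad \sigma(u)=K^{j+1}/4.$$

We select *portals* in rounds j = 16, 15, …, 1. In round j, consider the points of rank j that are farther than σ(z) from every previously selected portal z. Select a (K^{j+1}/4)-net of them. Then:

- **(P1)** Distinct portals z and z′ satisfy |z − z′| > max{σ(z), σ(z′)}.
- **(P2)** For every u ∈ U there is a portal z with N₁(u) ⊆ N(z).

Property (P1) holds by construction. For (P2), take a portal z with |u − z| ≤ σ(z), and let j be its rank. Every o ∈ N₁(u) satisfies

$$|z-o|\le d(z)+2\sigma(z)+K\le d(z)+K^{j+1}.$$

So o ∈ N_{j+1}(z) = N(z).

### Bending the cells

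For a site o, let b_o(x) be the maximum of 0 and the numbers

$$\bigl(|z-o|^2-d(z)^2\bigr)\Bigl(1-\frac{|x-z|}{\sigma(z)}\Bigr),$$

taken over all portals z with o ∈ N(z). For a portal of rank j, the first factor lies in [0, 9kKʲ]. It follows that:

- 0 ≤ b_o ≤ εk²;
- b_o is (36k/K)-Lipschitz;
- b_o(x) > 0 implies |x − o| ≤ R + K¹⁷ ≤ h.

Put F_o(x) = |x − o|² − b_o(x). Put each low point u ∈ S into A_o for every site o that minimizes F_o(u). Put each high point into just one such set, breaking ties lexicographically.

Let u ∈ A_o. If b_o(u) > 0, then |u − o| ≤ h. Otherwise |u − o|² = F_o(u) ≤ d(u)². Hence

$$|u-o|\le\max\{h,d(u)\}\le 5.5k\qquad(u\in A_o).\tag{6}$$

For distinct sites o and o′, write

$$\Lambda(y)=|y-o|^2-|y-o'|^2,\qquad \Delta=F_o-F_{o'}=\Lambda-b_o+b_{o'}.$$

Every x ∈ X_o has |x − o| ≤ 1.5k and |x − o′| > (1.5+ε)k. Thus Λ(x) ≤ −3εk², and so Δ(x) < 0. Therefore X_o lies in A_o and meets no other A_{o′}.

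Build a pinwheel on each pair (X_o,A_o) by a fixed rule, and number it as in (3). We show that their union is a k-packing on S.

*Edge-disjointness.* Every edge of the pinwheel at o has an endpoint in X_o. That endpoint belongs to no other pinwheel.

*Planarity.* Let x ∈ X_o and u ∈ A_o, and let o′ ≠ o. We claim that Δ < 0 in the interior of the segment xu.

Suppose that Δ(y) ≥ 0 at an interior point y. Then Λ(y) ≥ −εk². By (6), |x − u| ≤ 7k. So the affine function Λ increases from x towards u at rate at least 2εk/7.

The function b_{o′} − b_o has Lipschitz constant at most 72k/K = 0.24εk, which is less than 2εk/7. Hence Δ strictly increases along the segment, and Δ(u) > 0. This contradicts u ∈ A_o and proves the claim.

A crossing between the pinwheels at o and o′ would now be a point where both F_o < F_{o′} and F_{o′} < F_o. So there is no such crossing.

*Connectivity.* Let z be a portal. By (P1), F_o(z) = d(z)² for o ∈ N(z), and F_o(z) > d(z)² for all other sites. Since z is low, it lies in A_o for every o ∈ N(z).

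Let uv be an edge of T[U]. Let o and o′ be nearest sites of u and v, respectively. Then |u − o′| ≤ d(u) + 2, so both sites belong to N₁(u). By (P2), A_o and A_{o′} share a portal.

All sites lie in one component of T[U], and each site is its own nearest site. Hence each graph of the union is connected.

### Proof of Theorem 3

The packing just built satisfies the hypotheses of Lemma 8 with f = d². Property (a) follows from (3) and (6). Property (b) holds because a high point lies in exactly one A_o and in no X_o. Property (c) follows from C ⊆ U.

Apply Lemma 8 with s = εk, taking Q_i to be an s-net of shell i and breaking ties lexicographically. The bottleneck is at most

$$\gamma k+3\varepsilon k+\tfrac12\le(\gamma+4\varepsilon)k.$$

It remains to check locality. The tree T and the set C are used only in the analysis.

Within shell i, the values of f differ by less than 2(h+i) ≤ 12k ≤ s². Distinct points of Q_i are more than s apart. Thus w(a) = f(a) for every a ∈ Q_i, and no shortest-path computation is needed. A relay a with q_a(v) < f(v) lies within d(v) ≤ 5.5k of v.

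The algorithm therefore consists of a bounded number of stages: testing centrality, selecting sites, selecting portals in 16 rounds, forming the sets A_o, building pinwheels, selecting all the Q_i in parallel, and replacing edges. Each stage uses only points and earlier decisions within distance O(k). So every point can compute its edges from its O(k)-neighbourhood. ∎

## 7. What remains open

These results do not close the gap to the lower bound (k+1)β of [1]. The best possible coefficient of kβ now lies between 1 and γ < 5.04. The threshold k₀ in Theorem 3 is very large, so for small k the improvement proved here is centralized only.
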